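\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{corollary}{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\trho}{\tilde{\rho}}
\newcommand{\hh}{\tilde{h}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\newcommand{\up}{\langle\Uparrow|}
\newcommand{\dn}{\langle\Downarrow|}
\newcommand{\upk}{|{\Uparrow}\rangle}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\ }

\title{The KP hierarchy characterizes the eigenvectors\\ of the XXZ chain}
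\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foda, Wheeler and Zuparic proved that the scalar product of a Bethe eigenvector of the XXZ spin-$\frac12$ chain with an off-shell Bethe vector is a KP $\tau$-function. We prove the converse, and extend both directions to arbitrary states. A state with $N$ of its $M$ spins down, $0<N<M$, has two scalar products with off-shell Bethe vectors, one for each reference state. We assume only that no two inhomogeneities differ by the crossing parameter, so the homogeneous chain and all roots of unity $q\neq1$ are included.

\step{1.} If both scalar products of a state are $\tau$-functions, the state is an eigenvector of the transfer matrix for some diagonal twist. Conversely, every eigenspace is spanned by such states, and when $q$ is not a root of unity every eigenvector is one. In particular, for all $q\neq1$, a non-zero scalar product of two Bethe vectors is a $\tau$-function in one set of rapidities if and only if the other set solves twisted Bethe equations.

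\step{2.} Every eigenspace is an exterior power. Its dimension is $\binom{r+\tilde r-2}{r-1}$, where $r$ and $\tilde r$ count the independent polynomial solutions of Baxter's equation on the two sides of the equator.

\step{3.} When $q$ is not a root of unity, one of the two scalar products is a $\tau$-function precisely when the state is a limit of off-shell Bethe vectors over the other reference state.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Two determinants underlie many exact calculations in the XXZ spin-$\frac12$ chain. The first is A~G~Izergin's formula for the domain wall partition function \cite{ize}. The second is N~A~Slavnov's formula for the scalar product of two Bethe vectors, one of which obeys the Bethe equations \cite{sla}. O~Foda, M~Wheeler and M~Zuparic showed that both are $\tau$-functions of the KP hierarchy, with the times set to power sums of the free rapidities \cite{fwz4,fwz5}. These results are central to chapter 5 of Wheeler's thesis \cite{whe}, which leaves open the reason for the connection.

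The theorem on scalar products was reviewed by K~Takasaki \cite{tak}, related to the discrete KP hierarchy in \cite{fs}, and carried over to open chains in \cite{ara1}. S~Belliard and Slavnov explained the determinant by showing that on-shell scalar products solve a linear system, which determines them under a rank hypothesis \cite{bs}. T~Araujo used this to prove the $\tau$-function property for a general class of models \cite{ara2}. In another direction, Slavnov's determinant has been rewritten as a determinant of Izergin type \cite{km,fw,kmnt}. All of these works start from a solution of the Bethe equations. As far as we know, it has not been determined whether these equations are needed, or which other states give $\tau$-functions.

In this paper we answer both questions. We attach to a state $\Psi$ two scalar products $S_\Psi$ and $\tS_\Psi$, built on the spin-up and spin-down reference states. Our main result, given by theorems \ref{thm1} and \ref{thm2}, is that for $q$ not a root of unity
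\begin{align*}
S_\Psi,\ \tS_\Psi\ \text{are KP $\tau$-functions}
\quad\Longleftrightarrow\quad
\Psi\ \text{is an eigenvector of a twisted transfer matrix.}
\end{align*}
At roots of unity the implication from left to right still holds, and we describe exactly the eigenvectors for which it can be reversed. For a Bethe vector $\tS_\Psi$ is Izergin's determinant, which is a $\tau$-function automatically. The KP equations for $S_\Psi$ are then equivalent to the twisted Bethe equations.

The proof also gives the spectrum, with the dimension of each eigenspace. Completeness of the Bethe Ansatz is known for generic inhomogeneities and twist \cite{tv}, and for rational chains including homogeneous ones \cite{mtv,clv}. At roots of unity, binomial degeneracies are familiar from the loop algebra symmetry of T~Deguchi, K~Fabricius and B~M~McCoy \cite{dfm}, and have been studied further in \cite{bax,deg,mlp,hgp}. We are not aware of an earlier proof of an exact formula that covers every twist and every sector.

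The paper is arranged as follows. In section \ref{s-xxz} we fix notation and recall that $\tau$-functions correspond to decomposable exterior forms. In section \ref{s-forms} we identify each spin sector with an exterior power, in such a way that $S_\Psi$ and $\tS_\Psi$ become Hodge dual. For distinct inhomogeneities this uses the basis of eigenvectors of the $D$-operator, as in \cite{kmt}, and a wheel condition of the kind studied in \cite{fjmm}. Exterior powers play a related role in F~A~Smirnov's work on form factors \cite{smi}. In section \ref{s-nec} we show that two $\tau$-functions force an eigenvector. In section \ref{s-suf} we calculate the eigenspaces and deduce the converse of \cite{fwz5}. In section \ref{s-one} we classify the states for which a single scalar product is a $\tau$-function.

\section{XXZ spin-$\frac12$ chain}
\label{s-xxz}

\subsection{Monodromy matrix}

We use the model of \cite[chapter 5]{whe}, with $M$ sites, inhomogeneities $w_j$, and weights $[u-w_j+\gamma]$, $[u-w_j]$, $[\gamma]$, where $[u]=2\sinh u$. Put $x=e^{-2u}$, $z_j=e^{-2w_j}$, $p=e^{\gamma}$ and $q=p^2$. Our standing assumption is
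\begin{align}
z_i\neq qz_j\quad\text{for all }1\leq i,j\leq M.
\label{nr}
\end{align}
It implies $q\neq1$, and for the homogeneous chain it says nothing more. After multiplication by $-\sqrt{xz_j}/p$ the $L$-matrix at site $j$ is
\begin{align}
L_j=\begin{pmatrix}{\rm diag}(\mathsf a_j,\mathsf b_j)&\mathsf c_j\sigma_j^-\\ \mathsf c_j\sigma_j^+&{\rm diag}(\mathsf b_j,\mathsf a_j)\end{pmatrix},
\quad
\mathsf a_j=\frac xq-z_j,\quad \mathsf b_j=\frac{x-z_j}{p},\quad \mathsf c_j=\frac{1-q}{q}\sqrt{xz_j}.
\end{align}
We define the monodromy operators by
\begin{align}
L_1\cdots L_M=\begin{pmatrix}A(x)&B(x)/\sqrt x\\ C(x)/\sqrt x&D(x)\end{pmatrix}.
\label{mon}
\end{align}
All four are polynomials in $x$ of degree at most $M$, and $B(0)=C(0)=0$. The $B$-operators commute with each other, as do the $C$-operators. For any polynomial $f$ we write $f^{\pm}(x)=f(q^{\pm1}x)$, and we set
\begin{align}
d(x)=\prod_{j=1}^M(x-z_j),\qquad a=d^-.
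\end{align}
The state $\upk$ with all spins up has $A$-eigenvalue $a$ and $D$-eigenvalue $p^{-M}d$. Assumption (\ref{nr}) says that $a$ and $d$ are coprime.

\subsection{Twisted transfer matrix and scalar products}

Let $\cV_N$ be the space of states with $N$ spins down and $K=M-N$ spins up. A {\it twist} is a pair $(\alpha,\delta)\neq(0,0)$ of complex numbers, and its transfer matrix on $\cV_N$ is
\begin{align}
t(x)=\alpha p^NA(x)+\delta p^KD(x).
\end{align}
The periodic chain has $(\alpha,\delta)=(p^{-N},p^{-K})$. An {\it eigenvector} is a non-zero $\Psi$ with $t(x)\Psi=T(x)\Psi$ for all $x$. To every $\Psi\in\cV_N$ we attach the symmetric polynomials
\begin{align}
S_\Psi=\up C(x_1)\cdots C(x_N)|\Psi\rangle,
\qquad
\tS_\Psi=\dn B(x_1)\cdots B(x_K)|\Psi\rangle.
\end{align}
Reversing all spins exchanges $A\leftrightarrow D$, $B\leftrightarrow C$, $N\leftrightarrow K$, $\alpha\leftrightarrow\delta$ and $S\leftrightarrow\tS$.

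\subsection{KP $\tau$-functions and decomposable forms}

We call a symmetric polynomial $F(x_1,\ldots,x_n)$ a {\it $\tau$-function} if it is non-zero and arises from a polynomial solution of the KP bilinear identity by setting $t_m=\frac1m\sum_ix_i^m$.

Let $\Delta=\prod_{i<j}(x_j-x_i)$. We identify $\Ext^n\CC[x]$ with the antisymmetric polynomials in $n$ variables, through $f_1\wedge\cdots\wedge f_n=\det(f_j(x_i))$. For a finite-dimensional space $V$ we write $\wedge V$ for the exterior product of a basis, and we call such forms {\it decomposable}. The symbol $\doteq$ means equality up to a non-zero constant.

\begin{lemma}
\label{freeze}
Suppose $\Delta F(x_0,\ldots,x_n)=\wedge V$, fix $y\in\CC$, and let $V_y=\{g\in\CC[x]\mid(x-y)g\in V\}$. Then either $\dim V_y=n+1$ and $F(y,x_1,\ldots,x_n)=0$, or $\dim V_y=n$ and
$\Delta(x_1,\ldots,x_n)F(y,x_1,\ldots,x_n)\doteq\wedge V_y$.
\end{lemma}

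\begin{proof}
The first case occurs when every element of $V$ vanishes at $y$. Otherwise choose a basis in which only the first element is non-zero at $y$, set $x_0=y$ in the determinant, and divide by $\prod_i(x_i-y)$.
\end{proof}

The next lemma is standard, see for example \cite{tak}.

\begin{lemma}
\label{tau}
$F(x_1,\ldots,x_n)$ is a $\tau$-function if and only if $\Delta F$ is decomposable.
\end{lemma}

\begin{proof}
Expand a polynomial $\tau\{t\}\neq0$ in Schur polynomials, and let $l$ be at least the length of every partition that occurs. By \cite[chapter 1, theorem 1 and lemma 11]{whe}, $\tau$ solves the bilinear identity if and only if its coefficients obey the Pl\"ucker relations. These say that $\Delta$ times the specialization of $\tau$ to $l$ variables is decomposable. For one direction take $l\geq n$ and set $l-n$ variables to zero, using lemma \ref{freeze}. For the other take $l=n$, and give $\tau$ the same Schur coefficients as $F$.
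\end{proof}

When $\Psi$ is a Bethe vector, $S_\Psi\doteq x_1\cdots x_NS'_N$, where $S'_N$ is the polynomial studied in \cite[subsection 5.3.6]{whe}. By lemma \ref{tau} the factor $x_1\cdots x_N$ does not affect the $\tau$-function property. Finally we put
\begin{align}
U_n={\rm span}\{1,x,\ldots,x^n\},&\qquad P_n={\rm span}\{x,x^2,\ldots,x^{M+n-1}\},
\\
\Omega_\Psi=\Delta S_\Psi\in\Ext^NP_N,&\qquad\tO_\Psi=\Delta\tS_\Psi\in\Ext^KP_K.
\end{align}

\section{States as exterior forms}
\label{s-forms}

\subsection{The algebra $\cA$}

Let $\cA=\CC[x]/(d)$. The elements $x$, $a$ and $d^+$ are units of $\cA$. We use the non-degenerate symmetric form
\begin{align}
(f,g)=\lambda(fg),\qquad\lambda(f)=\sum_{d(z)=0}\ \operatorname*{Res}_{x=z}\frac{f(x)}{x\,d(x)}.
\end{align}
Since $\lambda(x^n)=0$ for $0<n<M$, the elements orthogonal to $x,\ldots,x^{M-1}$ are exactly the constants. Define linear maps $\rho,\trho:\CC[x]\to\cA$ by
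\begin{align}
\rho f=f/a,\qquad\trho f=f^+/d^+.
\end{align}

\begin{lemma}
\label{res}
The map $(\rho,\trho):\CC[x]\to\cA^2$ has kernel $(ad)$. For $1\leq n\leq M$ it sends $P_n$ isomorphically onto the space of pairs $(v,w)$ such that
\begin{align}
(v,l)+(w,l^+)=0\quad\text{for all }l\in U_{M-n}.
\label{R}
\end{align}
\end{lemma}

\begin{proof}
The kernel consists of the common multiples of $d$ and $a$. Let $f\in P_n$ and $l\in U_{M-n}$. The function $fl/(xad)$ is regular at $0$ and is $O(x^{-2})$ at infinity, so its residues at the zeros of $ad$ sum to zero. The zeros of $d$ contribute $(\rho f,l)$. After the substitution $x\mapsto qx$, the zeros of $a$ contribute $(\trho f,l^+)$. The map is injective on $P_n$ because $M+n-1<2M$. The conditions (\ref{R}) are independent, so they define a space of dimension $2M-(M-n+1)=\dim P_n$.
\end{proof}

The Hodge map $\star:\Ext^N\cA\to\Ext^K\cA$ is defined by $\eta\wedge\star\omega=(\eta,\omega)\,1\wedge x\wedge\cdots\wedge x^{M-1}$. It is invertible and satisfies $\star(\wedge L)\doteq\wedge L^\perp$. Moreover $v\wedge\star\omega=0$ if and only if the contraction $\iota_v\omega$ vanishes. Applying $\rho$ or $\trho$ in every variable, we define
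\begin{align}
\omega_\Psi=\rho\,\Omega_\Psi\in\Ext^N\cA,\qquad\tilde\omega_\Psi=\trho\,\tO_\Psi\in\Ext^K\cA.
\end{align}

\subsection{Peeling away a site}

Let a prime denote the chain without site $1$, and a double prime the chain without site $M$. Then $C=C_1A'+D_1C'$ and $B=A''B_M+B''D_M$. Since $\uparrow_1^*D_1(z_1)=0$ and $\downarrow_1^*C_1=0$, we have
\begin{align}
\up C(z_1)\prod_{i=2}^nC(x_i)=\sqrt{z_1}\,a(z_1)\prod_{i=2}^n\Big(\frac{x_i}{q}-z_1\Big)\ \downarrow_1^*\otimes\,\langle\Uparrow'|\prod_{i=2}^nC'(x_i).
\label{peel1}
\end{align}
Since $\downarrow_M^*D_M(qz_M)=0$ and $\uparrow_M^*B_M=0$, we also have
\begin{align}
\dn B(qz_M)\prod_{i=2}^nB(x_i)=-p^{1-M}\sqrt{z_M}\,d(qz_M)\prod_{i=2}^n\frac{x_i-z_M}{p}\ \langle\Downarrow''|\prod_{i=2}^nB''(x_i)\,\otimes\uparrow_M^*.
\label{peel2}
\end{align}
By the Yang-Baxter equation, a permutation of the $z_j$ conjugates the monodromy matrix by a product of $R$-matrices and site permutations. Under (\ref{nr}) this operator is invertible, and it can be normalized to fix both $\up$ and $\dn$. Therefore any relation between $S_\Psi$ and $\tS_\Psi$ which holds for all $\Psi$ remains true when the $z_j$ are permuted.

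\subsection{Conditions on $\Omega_\Psi$ and $\tO_\Psi$}

Let $\cW_n$ be the space of $\Omega\in\Ext^nP_n$ such that $d(x)$ divides $\Omega(x,qx,x_3,\ldots,x_n)$. For $n\leq1$ this condition is empty.

\begin{lemma}
\label{cond}
For $0\leq N\leq M$ the following hold.

\step{1.} $\Omega_\Psi\in\cW_N$ and $\tO_\Psi\in\cW_K$.

\step{2.} The map $\Psi\mapsto\omega_\Psi$ is an isomorphism from $\cV_N$ to $\Ext^N\cA$.

\step{3.} $\tilde\omega_\Psi$ is a fixed non-zero multiple of $\star\omega_\Psi$.
\end{lemma}

\begin{proof}
In the monomial basis of $\cA$ all of our maps depend continuously on the $\sqrt{z_j}$, throughout the domain (\ref{nr}). We may therefore prove identities assuming that the $z_j$ are distinct. We call a {\it unit} any non-zero constant times a Laurent monomial in the $\sqrt{z_j}$ and the $z_i-qz_j$. For an $N$-element set $X\subset\{1,\ldots,M\}$ with complement $X^c$, write $z_X=(z_i)_{i\in X}$. In the basis of idempotents of $\cA$, our forms have coordinates
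\begin{align}
\omega_X=\frac{\Delta(z_X)S_\Psi(z_X)}{\prod_{i\in X}a(z_i)},\qquad
\tilde\omega_{X^c}=\frac{\Delta(qz_{X^c})\tS_\Psi(qz_{X^c})}{\prod_{j\in X^c}d(qz_j)}.
\label{coord}
\end{align}

\step{1.} By (\ref{peel1}), $S_\Psi(z_j,qz_j,x_3,\ldots)=0$ for $j=1$, and hence for all $j$. Spin reversal gives the statement for $\tS_\Psi$.

\step{2.} Let $G_{M,N}$ be the matrix of $\Psi\mapsto(S_\Psi(z_X))_X$, with columns labelled by the set $Y$ of down spins. For $N=0$ and $N=M$ it is a single unit, by (\ref{peel1}). In general (\ref{peel1}) shows that the block $1\in X$, $1\notin Y$ vanishes, and that the block $1\in X$, $1\in Y$ is $G_{M-1,N-1}$ with rows multiplied by units. The block $1\notin X$, $1\notin Y$ is $G_{M-1,N}$ with row $X$ multiplied by $\prod_{i\in X}(z_i-z_1)/p$. By induction, $\det G_{M,N}$ is a unit times $\Delta(z)^{\binom{M-2}{N-1}}$.

The factors $\Delta(z_X)$ in (\ref{coord}) contribute a further $\Delta(z)^{\binom{M-2}{N-2}}$. The change from monomials to idempotents on $\Ext^N\cA$ has determinant $\Delta(z)^{\binom{M-1}{N-1}}$. So in the monomial basis the determinant of $\Psi\mapsto\omega_\Psi$ is a unit, and it remains non-zero when some $z_j$ coincide.

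\step{3.} Take $X=\{1,\ldots,N\}$, and let $\Psi_X$ be the component of $\Psi$ with these spins down. Iterating (\ref{peel1}) and (\ref{peel2}) gives
\begin{align*}
S_\Psi(z_X)=\Psi_X\prod_{i\in X}\sqrt{z_i}\,a(z_i),\qquad
\tS_\Psi(qz_{X^c})=\Psi_X\prod_{j\in X^c}\Big(-p^{1-M}\sqrt{z_j}\,d(qz_j)\Big).
\end{align*}
Eliminating $\Psi_X$ and permuting the $z_j$, we find for every $X$ that
\begin{align}
\frac{\tS_\Psi(qz_{X^c})}{\prod_{j\in X^c}d(qz_j)}=(-p^{1-M})^K\prod_{j=1}^M\sqrt{z_j}\ \frac{S_\Psi(z_X)}{\prod_{i\in X}z_ia(z_i)}.
\label{dual}
\end{align}
The idempotents are orthogonal, and the $i^{\rm th}$ has square norm $1/(z_id'(z_i))$, where $d'$ is the derivative. With $\epsilon_X$ the sign of the shuffle $(X,X^c)$, it follows that
\begin{align*}
(\star\omega)_{X^c}=\frac{\epsilon_X\Delta(z)\,\omega_X}{\prod_{i\in X}z_id'(z_i)}=(-1)^{\binom N2+NK}\frac{\Delta(z_{X^c})}{\Delta(z_X)}\frac{\omega_X}{\prod_{i\in X}z_i}.
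\end{align*}
By (\ref{coord}) and (\ref{dual}), $\tilde\omega_\Psi$ is a unit times $\star\omega_\Psi$.
\end{proof}

\begin{lemma}
\label{unique}
The map $\rho$ is injective on $\cW_n$. Consequently $\Psi\mapsto\Omega_\Psi$ and $\Psi\mapsto\tO_\Psi$ are isomorphisms from $\cV_N$ onto $\cW_N$ and $\cW_K$.
\end{lemma}

\begin{proof}
An element of the kernel has the form $x_1\cdots x_n\Delta F$, where $F$ is symmetric and
\begin{align}
\deg_{x_i}F<M,\qquad d(x)\mid F(x,qx,x_3,\ldots,x_n),\qquad\Delta F\in\big(d(x_1),\ldots,d(x_n)\big).
\label{hyp}
\end{align}
We prove that $F=0$ by induction on $M$. This is clear if $n=0$ or $M=0$. Otherwise write $d=(x-z)d_1$. The second condition and symmetry give
\begin{align*}
F(z,x_2,\ldots,x_n)=\prod_{i=2}^n(x_i-qz)\,F_1(x_2,\ldots,x_n).
\end{align*}
By (\ref{nr}), multiplication by any of $x-z$, $(x-z)(x-qz)$ or $(x-z)(qx-z)$ is an injection $\CC[x]/(d_1)\to\CC[x]/(d)$, and its tensor powers are also injective. Hence $F_1$ satisfies (\ref{hyp}) for $d_1$, and $F_1=0$. Thus $F=\prod_i(x_i-z)F_2$. For the same reason $F_2$ satisfies (\ref{hyp}) for $d_1$, so $F=0$. The last statement follows from lemma \ref{cond} and spin reversal.
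\end{proof}

\subsection{Isotropic subspaces}

Call a space $W$ of polynomials {\it isotropic} if $\rho f\,\trho g=\rho g\,\trho f$ for all $f,g\in W$. If $W\subset P_n$ has dimension $n$, then $\wedge W\in\cW_n$ if and only if $W$ is isotropic. This follows from the Laplace expansion along the rows $x$ and $qx$, since the complementary minors are linearly independent.

\begin{lemma}
\label{iso}
Suppose that $\omega_\Psi\doteq\wedge L$. If $W\subset P_N$ is isotropic of dimension $N$ and $\rho W=L$, then $\Omega_\Psi\doteq\wedge W$. If $\tW\subset P_K$ is isotropic of dimension $K$ and $\trho\tW=L^\perp$, then $\tO_\Psi\doteq\wedge\tW$.
\end{lemma}

\begin{proof}
By lemma \ref{unique} there is a state $\Phi$ with $\Omega_\Phi=\wedge W$, respectively $\tO_\Phi=\wedge\tW$. By lemma \ref{cond} we have $\omega_\Phi\doteq\wedge L$ in both cases, so $\Phi\doteq\Psi$.
\end{proof}

From now on we assume that $0<N<M$.

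\subsection{Bethe vectors}

For non-zero $y_1,\ldots,y_N$, not necessarily distinct, define
\begin{align}
Q=\prod_{i=1}^N(x-y_i),\qquad\Psi_Q=\prod_{i=1}^NB(y_i)\upk,\qquad Z_Q=\{g\in P_K\mid Q\,\rho g+Q^+\trho g=0\}.
\label{bethevec}
\end{align}
The following is a form of Izergin's formula \cite{ize}.

\begin{lemma}
\label{izergin}
$\Psi_Q\neq0$ if and only if $\dim Z_Q=K$. In that case $\tO_{\Psi_Q}\doteq\wedge Z_Q$.
\end{lemma}

\begin{proof}
By lemma \ref{res} the space $Z=\{f\in P_M\mid\rho f+\trho f=0\}$ has dimension $M$, and it is isotropic. By lemma \ref{unique} the space $\cW_M$ is spanned by $\Delta\dn B(x_1)\cdots B(x_M)\upk$, which is therefore a non-zero multiple of $\wedge Z$. Now set $N$ of the variables to $y_1,\ldots,y_N$, one at a time, using lemma \ref{freeze}. Each step lowers the dimension by at most one, and the final space is $\{g\mid Qg\in Z\}=Z_Q$. Finally, $\Psi_Q=0$ if and only if $\tS_{\Psi_Q}=0$.
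\end{proof}

\subsection{Action of the transfer matrix}

Given a twist and a polynomial $T$, define the Baxter operators
\begin{align}
\cD k=\alpha a\,k^++\delta d\,k^--Tk,\qquad\tD l=\delta a\,l^++\alpha d\,l^--Tl.
\end{align}
The second governs the Bethe equations beyond the equator \cite{ps}. With $\hh=-\rho T$ and $h=-\trho T$ we have
\begin{align}
\rho\cD k=\alpha k^++\hh k,\quad\trho\cD k=\delta k+hk^+,\quad
\rho\tD l=\delta l^++\hh l,\quad\trho\tD l=\alpha l+hl^+.
\label{red}
\end{align}
Each of the inclusions $\cD U_N\subset P_N$ and $\tD U_K\subset P_K$ is equivalent to
\begin{align}
\deg T\leq M,\qquad T(0)=(\alpha+\delta)d(0),\qquad{\rm Coeff}_{x^M}[T]=\alpha q^{-K}+\delta q^{-N}.
\label{ends}
\end{align}
The next lemma is the linear system of \cite{bs}, written as an equation for forms.

\begin{lemma}
\label{action}
For non-zero $\Psi\in\cV_N$ the following are equivalent, and they imply (\ref{ends}).

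\step{1.} $t(x)\Psi=T(x)\Psi$ for all $x$.

\step{2.} $\cD k\wedge\Omega_\Psi=0$ for all $k\in U_N$.

\step{3.} $\tD l\wedge\tO_\Psi=0$ for all $l\in U_K$.
\end{lemma}

\begin{proof}
We recall the standard formula for the action on dual Bethe vectors \cite[chapter VII]{kbi}. In the original variables and normalization, with $a(u)$ the vacuum eigenvalue of $A(u)$, it reads
\begin{align*}
\up\prod_{j=1}^NC(u_j)\,A(u_0)=\sum_{i=0}^Na(u_i)\frac{\prod_{j=1}^N[u_j-u_i+\gamma]}{\prod_{j\neq i}[u_j-u_i]}\up\prod_{j\neq i}C(u_j),
\end{align*}
where products over $j\neq i$ include $j=0$. For $D(u_0)$ one uses its vacuum eigenvalue and replaces $u_j-u_i$ by $u_i-u_j$. The change of variables produces a factor $\sqrt{x_0/x_i}$, which is absorbed by the normalization (\ref{mon}). With $k_0=\prod_{j=1}^N(x-x_j)$ we obtain
\begin{align*}
\up\prod_{j=1}^NC(x_j)\big(t(x_0)-T(x_0)\big)|\Psi\rangle
&=\sum_{i=0}^N\frac{(\cD k_0)(x_i)\,S_\Psi(x_0,\ldots,\widehat{x_i},\ldots,x_N)}{\prod_{j\neq i}(x_i-x_j)}
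\\
&=(-1)^N\frac{(\cD k_0\wedge\Omega_\Psi)(x_0,\ldots,x_N)}{\Delta(x_0,\ldots,x_N)}.
\end{align*}
A state is determined by its scalar product, so {\bf 2} implies {\bf 1}. Conversely assume {\bf 1}, and fix distinct $x_0,\ldots,x_N$. The linear functional $k\mapsto(\cD k\wedge\Omega_\Psi)(x_0,\ldots,x_N)$ vanishes on $k_0$, and by antisymmetry on each $\prod_{j\neq i}(x-x_j)$. These polynomials span $U_N$, which gives {\bf 2}. The equivalence of {\bf 1} and {\bf 3} follows by spin reversal. Finally, $f\wedge\Omega_\Psi=0$ forces $f\in P_N$, which gives (\ref{ends}).
\end{proof}

\section{From $\tau$-functions to eigenvectors}
\label{s-nec}

\begin{theorem}
\label{thm1}
Assume (\ref{nr}) and let $\Psi\in\cV_N$, with $0<N<M$. If $S_\Psi$ and $\tS_\Psi$ are both $\tau$-functions, then $\Psi$ is an eigenvector of $t(x)$ for some twist.
\end{theorem}

\begin{proof}
The proof has four steps. In the first we show that there are only two possibilities for $\omega_\Psi$. The second deals with the degenerate one. In the last two we construct the twist and the eigenvalue.

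\step{Step 1.} By lemmas \ref{tau} and \ref{cond} we have $\Omega_\Psi\doteq\wedge W$ and $\tO_\Psi\doteq\wedge\tW$, with $W\subset P_N$ and $\tW\subset P_K$ isotropic. The space $L=\rho W$ has dimension $N$, and $\trho\tW=L^\perp$.

Let $e$ be the monic divisor of $d$ which generates the ideal $\cA L$. As $L\subset e\cA$ we have $\deg e\leq K$, with equality only if $L=e\cA$. Write $e=\sum_iv_i\,\rho f_i$ with $v_i\in\cA$ and $f_i\in W$, and put $h=\sum_iv_i\,\trho f_i$. Isotropy gives $e\,\trho f=h\,\rho f$ for all $f\in W$. Taking $l=e^-s^-$ in (\ref{R}), we find that
\begin{align}
e^-s^-+hs\in L^\perp\quad\text{for all }s\in U_{K-\deg e}.
\label{inperp}
\end{align}
Suppose that $\deg e<K$. The choices $s=1$ and $s=x$ show that the ideal $\cA L^\perp$ contains $(1-q^{-1})e^-$, which is a unit because $e^-$ divides $a$. So $\trho\tW$ generates the unit ideal. As above, there is an $\hh\in\cA$ with $\rho g=\hh\,\trho g$ for all $g\in\tW$. Then (\ref{R}) gives $k^++\hh k\in L$ for all $k\in U_N$, and the choices $k=1$ and $k=x$ show that $e=1$.

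We conclude that either $L=e\cA$, or else $\trho=h\rho$ on $W$ and
\begin{align}
k^++\hh k\in L\quad(k\in U_N),\qquad l+hl^+\in L^\perp\quad(l\in U_K).
\label{two}
\end{align}

\step{Step 2.} Suppose that $L=e\cA$. Put $Q=d/e$, $(\alpha,\delta)=(0,1)$ and $T=eQ^-$. Then (\ref{ends}) holds and $\cD Q=0$, so $W'=\cD U_N$ is a subspace of $P_N$ of dimension at most $N$. Since $d$ divides $TT^+$, equation (\ref{red}) gives $\rho\cD k_1\,\trho\cD k_2=-k_1k_2\,\rho T$. Hence $W'$ is isotropic. Also $\rho W'=(e/e^-)U_N=e\cA=L$. By lemma \ref{iso} we have $W'=W$, and by lemma \ref{action} $\Psi$ is an eigenvector.

\step{Step 3.} Now suppose that (\ref{two}) holds. Pairing the two elements, with $k=x^i$, $l=x^j$ and $n=i+j$, gives
\begin{align}
\lambda\Big(x^n\big(q^i+\hh+q^nh+q^jh\hh\big)\Big)=0,\qquad0\leq i\leq N,\quad0\leq j\leq K.
\label{pair}
\end{align}
Every $n$ with $0<n<M$ equals $i+j$ for some $0\leq i<N$ and $0<j\leq K$. We subtract the equations (\ref{pair}) for $(i,j)$ and $(i+1,j-1)$. Since $\lambda(x^n)=0$ and $q\neq1$, this leaves $\lambda(x^nh\hh)=0$. Therefore $h\hh$ is a constant $\kappa$.

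\step{Step 4.} By (\ref{two}), for each $k\in U_N$ there is an $f_k\in W$ with
\begin{align*}
\rho f_k=k^++\hh k,\qquad\trho f_k=\kappa k+hk^+.
\end{align*}
Take $(\alpha,\delta)=(1,\kappa)$ and $T=a+\kappa d-f_1$, so that $\cD1=f_1$. Then $\rho T=-\hh$ and $\trho T=-h$. By (\ref{red}) and lemma \ref{res}, $\cD k\equiv f_k$ modulo $ad$.

Suppose that $\cD x^{i-1}=f_{x^{i-1}}$ for some $1\leq i\leq N$. Then $Tx^{i-1}$ has degree at most $M+N-1$, so $\cD x^i$ has degree at most $M+N<2M$. Hence $\cD x^i=f_{x^i}$. By induction $\cD U_N\subset W$, and lemma \ref{action} completes the proof.
\end{proof}

\section{From eigenvectors to $\tau$-functions}
\label{s-suf}

\subsection{Calculation of the eigenspaces}

Fix a twist. We call a polynomial $T$ {\it admissible} if it satisfies (\ref{ends}) and
\begin{align}
TT^+\equiv\alpha\delta\,a\,d^+\pmod d.
\label{sov}
\end{align}
For distinct $z_j$ these are the quadratic equations of E~K~Sklyanin's separation of variables \cite{skl}. We write
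\begin{gather*}
E=\{\Psi\in\cV_N\mid t(x)\Psi=T(x)\Psi\text{ for all }x\},
\\
r=\dim\{k\in U_N\mid\cD k=0\},\qquad\tilde r=\dim\{l\in U_K\mid\tD l=0\}.
\end{gather*}

\begin{theorem}
\label{thm2}
Assume (\ref{nr}) and $0<N<M$. Then $E\neq0$ if and only if $T$ is admissible and $r,\tilde r\geq1$. In that case there is a linear isomorphism
\begin{align}
E\cong\Ext^{r-1}\CC^{\,r+\tilde r-2}
\label{eig}
\end{align}
under which the following conditions on a non-zero $\Psi\in E$ are equivalent: $S_\Psi$ is a $\tau$-function; $\tS_\Psi$ is a $\tau$-function; the image of $\Psi$ is decomposable. In particular $\dim E=\binom{r+\tilde r-2}{r-1}$, and $E$ is spanned by states whose two scalar products are $\tau$-functions.
\end{theorem}

\begin{proof}
The statement is invariant under spin reversal, because the Hodge map identifies the exterior powers of degrees $r-1$ and $\tilde r-1$ in (\ref{eig}). So we may take $\alpha=1$. By lemma \ref{action} we may also assume (\ref{ends}). We use the notation of (\ref{red}), in which (\ref{sov}) reads $h\hh=\delta$, and we define
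\begin{align*}
I=\{k^++\hh k\mid k\in U_N\},\qquad\tilde I=\{l+hl^+\mid l\in U_K\},\qquad J=\tilde I^\perp.
\end{align*}

\step{Step 1.} Applying (\ref{R}) to $\cD k\in P_N$ gives
\begin{align*}
(k^++\hh k,\ l+hl^+)=\lambda\big((h\hh-\delta)\,k\,l^+\big).
\end{align*}
The products $kl^+$ span $\cA$. So $I\subset J$ if and only if $T$ is admissible.

\step{Step 2.} Let $\Psi\in E$ be non-zero and put $\omega=\omega_\Psi$. Apply $\rho$ and $\trho$ to conditions {\bf 2} and {\bf 3} of lemma \ref{action}. Using lemma \ref{cond} we get $v\wedge\omega=0$ for $v\in I$, and $\iota_w\omega=0$ for $w\in\tilde I$. Hence
\begin{align*}
(v,w)\,\omega=\iota_w(v\wedge\omega)+v\wedge\iota_w\omega=0,
\end{align*}
so $T$ is admissible. Furthermore $\omega$ lies in
\begin{align}
H=\{\eta\in\Ext^NJ\mid v\wedge\eta=0\text{ for all }v\in I\}\cong\Ext^{N-\dim I}(J/I).
\label{H}
\end{align}
Decomposable elements on the right correspond to the forms $\wedge L$ with $I\subset L\subset J$ and $\dim L=N$. These forms span $H$.

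\step{Step 3.} Conversely let $T$ be admissible. Take such an $L$, and a state $\Psi$ with $\omega_\Psi=\wedge L$. For $v\in L\subset J$ the pair $(v,hv)$ satisfies (\ref{R}). By lemma \ref{res} these pairs come from an $N$-dimensional space $W\subset P_N$, which is isotropic. Lemma \ref{iso} gives $\Omega_\Psi\doteq\wedge W$. In the same way, the pairs $(\hh w,w)$ with $w\in L^\perp\subset I^\perp$ show that $\tO_\Psi$ is decomposable.

Since $\rho\cD k\in I\subset L$ and $\trho\cD k=h\,\rho\cD k$, we have $\cD U_N\subset W$. Hence $\Psi\in E$. Thus $\Psi\mapsto\omega_\Psi$ maps $E$ isomorphically onto $H$, and both scalar products are $\tau$-functions when $\omega_\Psi$ is decomposable. If either one is a $\tau$-function, then $\omega_\Psi$ is decomposable by lemma \ref{cond}.

\step{Step 4.} For admissible $T$, the relation $\trho\cD k=h\,\rho\cD k$ and lemma \ref{res} show that $\rho$ is injective on $\cD U_N$. So $\dim I=N+1-r$. Similarly $\dim\tilde I=K+1-\tilde r$, and so $\dim J=N-1+\tilde r$. It follows that $H\neq0$ if and only if $r,\tilde r\geq1$, and (\ref{H}) becomes (\ref{eig}).
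\end{proof}

\begin{corollary}
Assume in addition that $q^n\neq1$ for $1\leq n\leq M$. Then every eigenspace in $\cV_N$ is one-dimensional. A state $\Psi\in\cV_N$ is an eigenvector of $t(x)$ for some twist if and only if $S_\Psi$ and $\tS_\Psi$ are both $\tau$-functions.
\end{corollary}

\begin{proof}
Let $T$ be an eigenvalue. If $r\geq2$, some solution of $\cD k=0$ vanishes at $0$ to an order $1\leq i\leq N$. By (\ref{ends}) the lowest term of $\cD k$ gives $(q^i-1)(\alpha-\delta q^{-i})=0$, so $\delta=\alpha q^i$. Likewise $\tilde r\geq2$ gives $\alpha=\delta q^j$ with $1\leq j\leq K$. Together these would force $q^{i+j}=1$. So $r=1$ or $\tilde r=1$, and theorems \ref{thm1} and \ref{thm2} give the result.
\end{proof}

\begin{example}
\label{ex}
Let $q$ be a root of unity of order $\ell\geq2$, and take $N=K=m\ell$ and $\alpha=\delta=1$. This is the periodic chain. The polynomial $T=a+d$ is admissible, and both Baxter operators annihilate all polynomials in $x^\ell$. So $r,\tilde r\geq m+1$. For $m\geq2$ the space (\ref{eig}) has non-zero elements which are not decomposable. They are eigenvectors for which neither scalar product is a $\tau$-function, so the hypothesis on $q$ in the corollary cannot be dropped.
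\end{example}

\subsection{Bethe equations as Pl\"ucker relations}

We now return to the scalar product studied in \cite{fwz5,whe}. Roots of unity, repeated rapidities and rapidities at the zeros of $ad$ are all allowed.

\begin{theorem}
\label{thm3}
Assume (\ref{nr}) and $0<N<M$, and let the Bethe vector $\Psi_Q$ of (\ref{bethevec}) be non-zero. The scalar product
\begin{align*}
\up C(x_1)\cdots C(x_N)B(y_1)\cdots B(y_N)\upk
\end{align*}
is a $\tau$-function in $x_1,\ldots,x_N$ if and only if, for some twist,
\begin{align}
Q\ \text{ divides }\ \alpha a\,Q^++\delta d\,Q^-.
\label{bethe}
\end{align}
\end{theorem}

For distinct $y_i$, (\ref{bethe}) is the system of twisted Bethe equations $\alpha a(y_i)Q(qy_i)+\delta d(y_i)Q(y_i/q)=0$. Its sufficiency for the periodic twist is the theorem of \cite{fwz5}.

\begin{proof}
By lemma \ref{izergin}, $\tS_{\Psi_Q}$ is a $\tau$-function. Theorems \ref{thm1} and \ref{thm2} then show that $S_{\Psi_Q}$ is a $\tau$-function if and only if $\Psi_Q$ is an eigenvector for some twist.

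Fix a twist and a polynomial $T$ satisfying (\ref{ends}). By lemmas \ref{izergin} and \ref{action}, $\Psi_Q$ has eigenvalue $T$ if and only if $\tD U_K\subset Z_Q$. Equation (\ref{red}) gives
\begin{align*}
Q\,\rho\tD l+Q^+\trho\tD l=l\,\rho\cD Q+l^+\trho\cD Q.
\end{align*}
Taking $l=1$ and $l=x$, this vanishes for all $l\in U_K$ if and only if $\rho\cD Q=\trho\cD Q=0$. By lemma \ref{res} this means $\cD Q=0$. It remains to note that (\ref{ends}) holds for every eigenvalue, and also for the quotient in (\ref{bethe}), since $\deg Q=N$ and $Q(0)\neq0$.
\end{proof}

\begin{remark}
\label{resonant}
Assumption (\ref{nr}) cannot be removed. Take $M=3$, $N=2$ and $z_1=qz_2$, with all other parameters generic. Then $a(z_1)=0$, so by (\ref{peel1}) every $S_\Psi$ vanishes at $x_1=z_1$. Thus $\Omega_\Psi$ lies in the exterior square of the three-dimensional space $\{f\in P_2\mid f(z_1)=0\}$, and it is decomposable whenever it is non-zero. For a generic Bethe vector it is non-zero, as one sees by ordering the sites as $z_2,z_3,z_1$ and evaluating $S_{\Psi_Q}(z_2,z_3)$ with (\ref{peel1}). However, generic $y_1,y_2$ satisfy (\ref{bethe}) for no twist.
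\end{remark}

\section{States with a single $\tau$-function}
\label{s-one}

By lemma \ref{izergin}, off-shell Bethe vectors make $\tS_\Psi$ a $\tau$-function. We now show that, up to limits, no other states do. Spin reversal gives the same result for $S_\Psi$ and the vectors $C(y_1)\cdots C(y_K)|{\Downarrow}\rangle$. Our dimension count adapts the Wronskian argument of D~Eisenbud and J~Harris \cite{eh}.

\begin{theorem}
\label{thm4}
Assume (\ref{nr}) and $0<N<M$, and suppose that $q^n\neq1$ for $1\leq n\leq N$. For non-zero $\Psi\in\cV_N$, $\tS_\Psi$ is a $\tau$-function if and only if $\Psi$ lies in the closure in $\mathbb P(\cV_N)$ of the set of non-zero Bethe vectors $\Psi_Q$.
\end{theorem}

\begin{proof}
Decomposability is a closed condition, which gives one direction. For the other we place $\Psi$ in a variety whose components have dimension at least $N$, and show that the points which do not come from Bethe vectors form a set of smaller dimension. We regard $P_K$ as a subspace of $\cA^2$ by lemma \ref{res}.

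\step{Step 1.} Consider the rank two submodules of $\CC[x]^2$ with determinant $d$. They contain $d\,\CC[x]^2$, and their images in $\cA^2$ form a set $\mathcal G$ of $M$-dimensional subspaces. By the Hermite normal form these images are
\begin{align*}
\Gamma(e,h)=\cA\,(h,e)+\cA\,(d/e,0),\qquad e\mid d\ \text{ monic},\quad h\in\CC[x]/(d/e).
\end{align*}
Each such submodule is the last term of a chain $\CC[x]^2=\Gamma_0\supset\cdots\supset\Gamma_M$ with $\Gamma_{j-1}/\Gamma_j\cong\CC[x]/(x-z_j)$. The chains form an $M$-fold iterated $\mathbb P^1$-bundle, and the part $e=1$ of $\mathcal G$ has dimension $M$. So $\mathcal G$ is an irreducible projective variety of dimension $M$. Define
\begin{align*}
\mathcal Y=\{(\tW,\Gamma)\in{\rm Gr}(K,P_K)\times\mathcal G\mid\tW\subset\Gamma\}.
\end{align*}
It is locally cut out by $KM$ equations in an irreducible variety of dimension $K(M-1)+M$. Hence all of its components have dimension at least $N$.

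Suppose that $\tO_\Psi\doteq\wedge\tW$, and let $e\mid d$ generate the ideal $\cA\,\trho\tW$. As in step 1 of theorem \ref{thm1}, there is an $h$ with $e\,\rho g=h\,\trho g$ for all $g\in\tW$. So $(\tW,\Gamma(e,h))\in\mathcal Y$.

\step{Step 2.} Let $(\tW,\Gamma)\in\mathcal Y$ with $\Gamma=\Gamma(e,h)$. In $\cA^2$ the orthogonal complement of $P_K$ consists of the pairs $(k,k^+)$ with $k\in U_N$. Such a pair is orthogonal to $\Gamma$ if and only if $k=es$, with $s$ in
\begin{align*}
R=\{s\in U_{N-\deg e}\mid hs+e^+s^+\equiv0\bmod d/e\}.
\end{align*}
Put $\nu=\dim R$. Then $\dim(P_K\cap\Gamma)=K-1+\nu$. Thus $\nu\geq1$, and for given $\Gamma$ the choice of $\tW$ has dimension $K(\nu-1)$.

Let $c$ be the greatest common divisor of $d/e$ and the elements of $R$. The space $R$ determines $h$ modulo $d_1=d/(ec)$, which leaves at most $\deg c$ parameters. For $s\in R$ the congruence gives $c\mid s^+$. By (\ref{nr}) we may therefore write $R=c\,c^-R_1$, where $R_1\subset U_n$ and $n=N-\deg e-2\deg c$. There is a polynomial $h_1$ such that
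\begin{align}
s^+\equiv h_1s\pmod{d_1}\quad\text{for all }s\in R_1.
\label{cong}
\end{align}

\step{Step 3.} The Casoratian $s_1\wedge\cdots\wedge s_\nu\mapsto\det(s_j(q^{i-1}x))$ is a linear map from $\Ext^\nu U_n$ to $x^{\binom\nu2}U_{\nu(n+1-\nu)}$. It does not vanish on decomposable forms. Indeed, for monic $s_j$ of distinct degrees its leading coefficient is the Vandermonde determinant of the distinct numbers $q^{\deg s_j}$. So it induces a finite map from ${\rm Gr}(\nu,U_n)$ to projective space.

By (\ref{cong}) and row operations, the Casoratian of $R_1$ is divisible by $\prod_{i=0}^{\nu-2}d_1(q^ix)$. Hence the possible spaces $R_1$ form a set of dimension at most $\nu(n+1-\nu)-(\nu-1)\deg d_1$. The part of $\mathcal Y$ with given $e,c,\nu$ therefore has dimension at most
\begin{align*}
\nu(n+1-\nu)-(\nu-1)\deg d_1+\deg c+K(\nu-1)=N-\deg e-\nu\deg c-\nu(\nu-1).
\end{align*}
There are finitely many such parts, and the bound is less than $N$ unless $e=c=1$ and $\nu=1$.

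\step{Step 4.} In the remaining part $R=\CC Q$ for some $Q\in U_N$ coprime to $d$. Then $h=-Q^+/Q$ and $\tW=P_K\cap\Gamma$, so the point of $\mathcal Y$ is determined by $Q$. The points with $Q(0)=0$ or $\deg Q<N$ again form a set of dimension less than $N$. By step 1 the other points are dense in $\mathcal Y$. At each of them $\tW=Z_Q$ has dimension $K$, so lemma \ref{izergin} gives $\Psi_Q\neq0$ and $\tO_{\Psi_Q}\doteq\wedge\tW$. Since $\Psi\mapsto\tO_\Psi$ is linear and injective, the theorem follows.
\end{proof}

Some hypothesis on $q$ is needed here too. In example \ref{ex} the states of $E$ which give $\tau$-functions form a Grassmannian of dimension at least $m^2$. For $m>\ell$ this exceeds $N$, so they cannot all be limits of Bethe vectors.

\section{Conclusion}

We have shown that the appearance of KP $\tau$-functions in \cite[chapter 5]{whe} is a reformulation of the Bethe Ansatz. When $q$ is not a root of unity, the Pl\"ucker relations for one scalar product cut out the closure of the off-shell Bethe vectors, and the relations for both cut out the eigenvectors of the twisted transfer matrices. At roots of unity the two sets of relations select a Grassmannian in each eigenspace, which spans it. We end with three problems that are not settled here.

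\step{1.} Chains of higher spin are obtained by fusion, which violates (\ref{nr}). Remark \ref{resonant} shows that theorem \ref{thm3} does not extend to them without some restriction, and it would be useful to find the correct one.

\step{2.} Theorem \ref{thm2} describes eigenspaces, and says nothing about Jordan blocks of $t(x)$. It is natural to ask for a description of the generalized eigenspaces inside $\Ext^N\cA$.

\step{3.} Our proof needs two reference states. The $q$-boson model of \cite[chapter 4]{whe} has only one, so a converse for that model requires a different argument.

\begin{thebibliography}{99}

\bibitem{ara1} T~Araujo, {\it Comments on Slavnov products, Temperley-Lieb open spin chains, and KP tau functions,} arXiv:2107.13060.

\bibitem{ara2} T~Araujo, {\it More on Slavnov products of spin chains and KP hierarchy tau functions,} arXiv:2505.21166.

\bibitem{bax} R~J~Baxter, {\it Completeness of the Bethe ansatz for the six and eight-vertex models,} J. Stat. Phys. {\bf 108} (2002), 1--48.

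\bibitem{bs} S~Belliard, N~A~Slavnov, {\it Why scalar products in the algebraic Bethe ansatz have determinant representation,} arXiv:1908.00032.

\bibitem{clv} D~Chernyak, S~Leurent, D~Volin, {\it Completeness of Wronskian Bethe equations for rational $gl(m|n)$ spin chains,} arXiv:2004.02865.

\bibitem{deg} T~Deguchi, {\it On the degenerate multiplicity of the $sl_2$ loop algebra for the 6V transfer matrix at roots of unity,} arXiv:cond-mat/0602427.

\bibitem{dfm} T~Deguchi, K~Fabricius, B~M~McCoy, {\it The $sl_2$ loop algebra symmetry of the six-vertex model at roots of unity,} arXiv:cond-mat/9912141.

\bibitem{eh} D~Eisenbud, J~Harris, {\it Divisors on general curves and cuspidal rational curves,} Invent. Math. {\bf 74} (1983), 371--418.

\bibitem{fjmm} B~Feigin, M~Jimbo, T~Miwa, E~Mukhin, {\it Symmetric polynomials vanishing on the shifted diagonals and Macdonald polynomials,} Int. Math. Res. Notices (2003), 1015--1034.

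\bibitem{fs} O~Foda, G~Schrader, {\it XXZ scalar products, Miwa variables and discrete KP,} in New Trends in Quantum Integrable Systems, World Scientific (2010).

\bibitem{fw} O~Foda, M~Wheeler, {\it Variations on Slavnov's scalar product,} arXiv:1207.6871.

\bibitem{fwz4} O~Foda, M~Wheeler, M~Zuparic, {\it Domain wall partition functions and KP,} J. Stat. Mech. (2009), P03017.

\bibitem{fwz5} O~Foda, M~Wheeler, M~Zuparic, {\it XXZ scalar products and KP,} Nucl. Phys. B {\bf 820} (2009), 649--663.

\bibitem{hgp} Y~Hu, F~Gerken, T~Posske, {\it Hidden twisted sectors and exponential degeneracy in root-of-unity XXZ Heisenberg chains,} arXiv:2602.15098.

\bibitem{ize} A~G~Izergin, {\it Partition function of the six-vertex model in a finite volume,} Sov. Phys. Dokl. {\bf 32} (1987), 878--879.

\bibitem{kmnt} N~Kitanine, J~M~Maillet, G~Niccoli, V~Terras, {\it On determinant representations of scalar products and form factors in the SoV approach: the XXX case,} arXiv:1506.02630.

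\bibitem{kmt} N~Kitanine, J~M~Maillet, V~Terras, {\it Form factors of the XXZ Heisenberg spin-$\frac12$ finite chain,} Nucl. Phys. B {\bf 554} (1999), 647--678.

\bibitem{kbi} V~E~Korepin, N~M~Bogoliubov, A~G~Izergin, {\it Quantum inverse scattering method and correlation functions,} Cambridge University Press (1993).

\bibitem{km} I~Kostov, Y~Matsuo, {\it Inner products of Bethe states as partial domain wall partition functions,} arXiv:1207.2562.

\bibitem{mlp} Y~Miao, J~Lamers, V~Pasquier, {\it On the Q operator and the spectrum of the XXZ model at root of unity,} arXiv:2012.10224.

\bibitem{mtv} E~Mukhin, V~Tarasov, A~Varchenko, {\it Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum,} arXiv:0706.0688.

\bibitem{ps} G~P~Pronko, Yu~G~Stroganov, {\it Bethe equations `on the wrong side of the equator',} J. Phys. A {\bf 32} (1999), 2333--2340.

\bibitem{skl} E~K~Sklyanin, {\it Quantum inverse scattering method. Selected topics,} arXiv:hep-th/9211111.

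\bibitem{sla} N~A~Slavnov, {\it Calculation of scalar products of wave functions and form factors in the framework of the algebraic Bethe ansatz,} Theor. Math. Phys. {\bf 79} (1989), 502--508.

\bibitem{smi} F~A~Smirnov, {\it Form factors in completely integrable models of quantum field theory,} World Scientific (1992).

\bibitem{tak} K~Takasaki, {\it KP and Toda tau functions in Bethe ansatz,} arXiv:1003.3071.

\bibitem{tv} V~Tarasov, A~Varchenko, {\it Bases of Bethe vectors and difference equations with regular singular points,} arXiv:q-alg/9504011.

\bibitem{whe} M~Wheeler, {\it Free fermions in classical and quantum integrable models,} PhD thesis, University of Melbourne (2010), arXiv:1110.6703.

\end{thebibliography}

\end{document}
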